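\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\begin{center}
{\LARGE\bf Frequencies in Klarner's set\\[2mm] and a negative answer to his density problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Klarner asked in 1982 whether the smallest set that contains $1$ and is closed under $x\mapsto 2x$, $x\mapsto 3x+2$ and $x\mapsto 6x+3$ has positive lower density. We prove that it does not. Its counting function is asymptotic to $c_0X/\sqrt{\log X}$, where $c_0=\sqrt{3\log(432)/(5\pi)}$. The same formula holds when $1$ is replaced by any positive integer, and we determine the relative frequency of every residue class. The proof identifies the set with a planar family of coalescing paths, and orthogonality of characters shows that distant paths move almost independently. The recursion defining the set is then lifted to the profinite integers, where a contraction on Fourier coefficients determines the limiting frequencies.
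\end{abstract}

\section{Introduction}

Take finitely many maps $x\mapsto mx+d$, with integers $m\ge2$ and $d\ge0$, and consider the smallest set that contains a given positive integer and is closed under these maps. How many of its elements lie below $X$, and how are they spread among residue classes? Such questions go back to Klarner and Rado \cite{KR}. They are tied to free semigroups, to covering systems and to the $3x+1$ problem \cite{Lag10,Lag16}.

This article concerns a case singled out by Klarner \cite[p.~47]{Kla}. For $s\ge1$, let $S_s$ be the smallest set containing $s$ and closed under
\[
g_2(x)=2x,\qquad g_3(x)=3x+2,\qquad g_6(x)=6x+3 .
\]
\emph{Klarner's set} is
\[
S_1=\{1,2,4,5,8,9,10,14,15,16,17,18,20,26,27,28,\ldots\},
\]
and his problem asks whether it has positive lower density. It appears in Guy's list \cite{Guy}, and Lagarias records it as unsolved in \cite[Sec.~2]{Lag10} and \cite{Lag16}. We prove that
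\begin{equation}\label{eq:main}
\#\bigl(S_s\cap[1,X]\bigr)\sim c_0\,\frac{X}{\sqrt{\log X}},\qquad c_0=\sqrt{\frac{3\log 432}{5\pi}}=1.076\ldots
\end{equation}

We first explain why this case is delicate, and then describe the method.

\subsection{The critical case}

A bound of Erd\H{o}s \cite{KR,Lag16} shows that the generated set has density zero when the reciprocals of the multipliers add up to less than $1$. The multipliers $2,3,6$ are critical, since $\frac12+\frac13+\frac16=1$. Erd\H{o}s asked about the maps $2x+1$, $3x+1$, $6x+1$, and Crampin and Hilton showed that they give density zero (see \cite{Lag16}). Their argument rests on a relation between compositions of the three maps.

Klarner's maps satisfy no such relation: they generate a free semigroup \cite{Kla}. Kolpakov and Talambutsa \cite{KT} explain this by a ping-pong argument on real intervals, and we use the same intervals. Distinct compositions may nevertheless take the same value, as in $8=g_2(4)=g_3(2)$. The problem is to measure the effect of these collisions.

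The closest earlier result known to us is due to Shamazov and Talambutsa \cite{ST}. For free critical families they prove a lower bound, which here has order $X/\log X$. They also prove positive density when the images of the maps partition $\Z$, which is not the case here. We know of no earlier bound $o(X)$ for Klarner's set.

\subsection{Counting with two scalings}

Cassaigne, Espinoza, Rigo and Stipulanti \cite{CERS} faced a recursion mixing the scalings $2$ and $3$ when computing letter frequencies for the Thue--Morse word in base $3/2$. They filter the count by congruences, extract limits by compactness, and lift the resulting recurrence to a compact group. There, the second iterate of an operator contracts on Fourier coefficients, and this identifies the limit.

We follow their scheme to find the frequencies of residue classes. Klarner's problem itself reduces to estimating the time at which two neighbouring lattice paths merge. For independent coalescing random walks on a line, the passage to two neighbours and the resulting decay $t^{-1/2}$ are classical \cite{BG}; see \cite{CK} for stationary planar systems. Our paths are far from independent, since one real number determines all of them. We recover enough independence by a second use of characters.

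\subsection{Organization of the paper and our contributions}

Section~\ref{sec:comb} is combinatorial.
\begin{itemize}
\item Proposition~\ref{pro:flux} expresses the size of $S_s$, and the number of collisions, through the merging time of two paths.
\item Lemma~\ref{lem:merge} shows that two paths can always be forced to merge.
\end{itemize}
Section~\ref{sec:freq} is analytic.
\begin{itemize}
\item Theorem~\ref{thm:main} gives \eqref{eq:main} together with the frequency of each residue class. This settles Klarner's problem.
\item Corollary~\ref{cor:seeds} shows that any two of the sets $S_s$ share almost all their elements.
\end{itemize}
Section~\ref{sec:concl} lists some remaining questions.

\section{Combinatorial properties of $S_s$}\label{sec:comb}

Fix $s\ge1$, and put $S=S_s$ and $I=[s,s+1)$. Implied constants may depend on $s$. The letter $m$ ranges over $\{2,3,6\}$, and we write $g_m(x)=mx+d_m$. Let $\Gamma=\{2^i3^j: i,j\in\Z\}$ and $\psi(2^i3^j)=3i-4j$. Then
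\begin{equation}\label{eq:moments}
\sum_m\frac{\psi(m)}m=0,\qquad \sum_m\frac{\psi(m)^2}m=10,\qquad \alpha:=\sum_m\frac{\log m}m=\frac{\log432}6 .
\end{equation}
We let $\mu$ be the measure $d\xi/\xi$ on the positive reals.

\subsection{From three maps to a single one}

The intervals $I_m=[d_m/m,(d_m+1)/m)$, namely
\[
I_2=[0,\tfrac12),\qquad I_6=[\tfrac12,\tfrac23),\qquad I_3=[\tfrac23,1),
\]partition $[0,1)$. For $\xi>0$, set $G(\xi)=m\xi$ when the fractional part $\{\xi\}$ lies in $I_m$. The \emph{itinerary} of $\xi$ is the sequence of multipliers used along its orbit under $G$. It depends only on $\{\xi\}$.

\begin{lemma}\label{lem:iid}
The union $\Omega$ of the orbits of the points of $I$ is $\bigcup_{n\in S}[n,n+1)$. For each integer $n\ge1$, the points of $[n,n+1)$ whose itinerary starts with $m_1\cdots m_t$ form an interval of length $1/(m_1\cdots m_t)$, which $G^t$ maps onto a unit interval with integer endpoints.
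\end{lemma}

\begin{proof}
The map $G$ sends $n+I_m$ linearly onto $[g_m(n),g_m(n)+1)$. Both claims follow by induction.
\end{proof}

Thus, for $\xi$ uniform in $[n,n+1)$, the multipliers are independent and equal $m$ with probability $1/m$. By \eqref{eq:moments}, the sequence $\psi(G^t(\xi)/\xi)$ is then a centred random walk whose steps have variance $10$.

\subsection{Neighbouring orbits}

Let $\xi\in I$. Since $s+1\le2s$, for each $j$ there is at most one $i$ with $2^{-i}3^j\xi\in I$. Let $\xi^+=\rho(\xi)\,\xi$ be the point of this form with the least $j\ge1$.

After taking logarithms, $\xi\mapsto\xi^+$ is the first return map to an arc for the irrational rotation by $\log3$ of $\R/(\log2)\Z$. It is therefore a bijection of $I$ preserving $\mu$, and $I$ splits into finitely many intervals on which $\rho=2^{-i}3^j$ is constant. Kac's formula for return times gives $\int_I j\,d\mu=\log2$. Since $\int_I\log\rho\,d\mu=0$, we also get $\int_I i\,d\mu=\log3$. Hence
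\begin{equation}\label{eq:kac}
-\int_I\psi(\rho)\,d\mu=3\log3+4\log2=6\alpha .
\end{equation}
The iterates $\xi_k$, $k\in\Z$, of $\xi$ under $\xi\mapsto\xi^+$ list all the points of $\Gamma\xi\cap I$.

\begin{lemma}\label{lem:planar}
\begin{enumerate}
\item If $k<k'<k''$, every point common to the orbits of $\xi_k$ and $\xi_{k''}$ lies on the orbit of $\xi_{k'}$.
\item If $\eta$ and $\eta'$ lie on the orbits of $\xi$ and $\xi^+$ respectively, and $\frac16<\eta/\eta'<6$, then $\psi(\eta/\eta')\ge-O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $2^i3^j\xi$ with $(i,j)\in\Z^2$. An orbit becomes a path with steps $(1,0)$, $(0,1)$ and $(1,1)$. Prolong the path of each $\xi_k$ backwards by one horizontal edge. The new endpoint $\xi_k/2$ is less than $s$, so it lies on none of the orbits.

Use the affine coordinates $y=\log\xi+i\log2+j\log3$ and $\psi=3i-4j$ on the plane. Every step increases $y$. So, over $y\ge\log s$, the $k$-th path is the graph $\psi=f_k(y)$ of a Lipschitz function, with an absolute Lipschitz constant. At $y=\log s$ this path lies in the row of $\xi_k$. These rows increase with $k$, so $f_k(\log s)$ is strictly decreasing in $k$.

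Distinct edges of the three kinds meet only at lattice points. Thus two paths first meet at a point of both orbits, and they coincide from there on. It follows that $f_k\ge f_{k+1}$ everywhere, which gives both claims.
\end{proof}

Let $\tau(\xi)$ be the logarithm of the least point common to the orbits of $\xi$ and $\xi^+$, with $\tau(\xi)=\infty$ if there is none. Put
\[
p(h)=\mu\{\xi\in I:\tau(\xi)\ge h\}.
\]
The set $g_6(\Z)$ is disjoint from $g_2(\Z)$ and $g_3(\Z)$. So each element of $S\setminus\{s\}$ has one or two representations $g_m(n)$ with $n\in S$. We call it a \emph{collision} if it has two.

\begin{proposition}\label{pro:flux}
For $h'\ge h\ge\log(s+1)$, we have
\begin{align}
p(h)&=\sum_m\frac1m\sum_{\substack{n\in S\\ e^h/m\le n<e^h}}\frac1n+O(e^{-h}),\label{eq:flux}\\
p(h)-p(h')&=\sum_{\substack{n\text{ a collision}\\ e^h\le n<e^{h'}}}\frac1n+O(e^{-h}).\label{eq:coll}
\end{align}
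\end{proposition}

\begin{proof}
The orbit of $\xi\in I$ has exactly one point $\pi(\xi)$ in the set
\[
\Omega_h=\{\eta\in\Omega:\eta<e^h\le G(\eta)\},
\]
and $\pi$ maps $I$ onto $\Omega_h$. A fibre of $\pi$ is finite, because $\pi(\xi)/\xi$ is an integer less than $e^h$. By Lemma~\ref{lem:planar}, it consists of consecutive points $\xi_k$. So it contains exactly one $\xi$ with $\pi(\xi)\ne\pi(\xi^+)$, that is, with $\tau(\xi)\ge h$.

Thus $\pi$ restricts to a bijection from $\{\tau\ge h\}$ onto $\Omega_h$. It is piecewise a multiplication by a constant, so $p(h)=\mu(\Omega_h)$. Now \eqref{eq:flux} follows from Lemma~\ref{lem:iid} and $\mu(n+I_m)=1/(mn)+O(n^{-2})$.

Since $\sum_m1/m=1$, formula \eqref{eq:flux} can be written as
\[
p(h)=\sum_{n\in S,\ n<e^h}\frac1n-\sum_m\ \sum_{n\in S,\ mn<e^h}\frac1{mn}+O(e^{-h}).
\]
Subtract the same formula for $h'$, and replace $mn$ by $g_m(n)$ at a cost $O(e^{-h})$. This gives \eqref{eq:coll}.
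\end{proof}

\subsection{Forcing two orbits to merge}

\begin{lemma}\label{lem:merge}
Let $k\ge1$ and $\gamma\in\Gamma$. There are $T$ and $\varepsilon>0$, depending only on $k$ and $\gamma$, with the following property. If $x>0$ and both $x$ and $\gamma x$ lie in $3^{-k}\Z\setminus\Z$, then for every $y\in[x,x+\varepsilon)$ the orbits of $y$ and $\gamma y$ meet within $T$ steps.
\end{lemma}

\begin{proof}
Consider a point of $3^{-k}\Z\setminus\Z$. The multiplier $2$ preserves its denominator and doubles its fractional part, so it is used at most $2k$ times in a row. Each multiplier $3$ or $6$ divides the denominator by $3$. After a bounded number of steps, the orbit therefore reaches an integer prime to $3$.

Let $n_1$ and $n_2$ be the integers obtained in this way from $x$ and $\gamma x$. Their ratio lies in $\Gamma$, so it is a power of $2$, with exponent bounded in terms of $k$ and $\gamma$. Since $G$ doubles integers, the two orbits meet within some number $T=T(k,\gamma)$ of steps.

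All the points visited lie in $3^{-k}\Z$. Each is thus at distance at least $3^{-k}/2$ from the next multiple of $1/6$ to its right. Take $\varepsilon=3^{-k}6^{-T}/(2\max(1,\gamma))$. Then $y$ and $\gamma y$ use the same first $T$ multipliers as $x$ and $\gamma x$, so their orbits meet too.
\end{proof}

\section{Frequencies in $S_s$}\label{sec:freq}

To follow all congruences at once, we use the ring $\Zh=\varprojlim\Z/q\Z$ of profinite integers. By compactness, it carries a probability measure $\omega$ satisfying
\[
\omega=\sum_m\frac1m\,(g_m)_*\omega .
\]
We shall see that $\omega$ is unique.

\begin{theorem}\label{thm:main}
For all integers $s\ge1$, $q\ge1$ and $k$, we have, as $X\to\infty$,
\[
\#\{n\in S_s: n\le X,\ n\equiv k \bmod q\}=\bigl(c_0\,\omega(k+q\Zh)+o(1)\bigr)\frac X{\sqrt{\log X}} .
\]
If $q$ is prime to $6$, then $\omega(k+q\Zh)=1/q$. In particular \eqref{eq:main} holds, and Klarner's set has density zero.
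\end{theorem}

For instance, $\omega(2\Zh)=\frac12+\frac13\omega(2\Zh)$, so three quarters of the elements of $S_s$ are even.

\medskip
\emph{Sketch of the proof of Theorem~\ref{thm:main}.} There are three steps.
\begin{enumerate}
\item Proposition~\ref{pro:tail} estimates $p(h)$. This gives the normalization and shows that collisions are rare within $S$.
\item Lemma~\ref{lem:compact} extracts limits of the normalized counts and shows that they satisfy an exact recurrence.
\item Proposition~\ref{pro:rigid} shows that this recurrence has only one solution, up to a scalar.
\end{enumerate}
The two propositions are proved in Sections~\ref{sec:rigid}--\ref{sec:tail}.

\begin{proposition}\label{pro:tail}
As $h\to\infty$, we have $p(h)\sim6\alpha\sqrt{\alpha/(10\pi h)}=\alpha c_0h^{-1/2}$.
\end{proposition}

On $\R\times\Zh$, define the measures and maps
\[
\nu_h=\sqrt h\,\sum_{n\in S}\frac1n\,\delta_{(\log n-h,\;n)},\qquad \Phi_m(y,z)=(y+\log m,\ g_m(z)).
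\]

\begin{lemma}\label{lem:compact}
Every sequence of values of $h$ tending to infinity has a subsequence along which $\nu_h$ converges vaguely. The limit $\nu$ has the following properties.
\begin{enumerate}
\item[$(P_1)$] The masses $\nu([y,y+1]\times\Zh)$, $y\in\R$, are bounded.
\item[$(P_2)$] We have $\nu=\sum_m m^{-1}(\Phi_m)_*\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each inner sum in \eqref{eq:flux} includes the range $e^h/2\le n<e^h$. So Proposition~\ref{pro:tail} gives
\begin{equation}\label{eq:dyadic}
\sum_{n\in S,\ X\le n<2X}\frac1n\ll\frac1{\sqrt{\log X}}\qquad(X\ge2).
\end{equation}
This yields the convergent subsequence and $(P_1)$.

Integrate $\varphi(y)f(z)$ against $\sum_mm^{-1}(\Phi_m)_*\nu_h$, where $f$ is continuous and $\varphi$ is Lipschitz with support in $(-A,A)$. Replacing $mn$ by $g_m(n)$, in the weight and in the argument of $\varphi$, costs $O(\sqrt h\,e^{-h})$. We then obtain the integral against $\nu_h$, except that collisions are counted twice. By \eqref{eq:coll}, their contribution is
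\[
\ll\sqrt h\,\bigl(p(h-A)-p(h+A)\bigr)+o(1),
\]
which tends to $0$ by Proposition~\ref{pro:tail}. This proves $(P_2)$.
\end{proof}

\begin{proposition}\label{pro:rigid}
Every nonnegative measure satisfying $(P_1)$ and $(P_2)$ is a multiple of $dy\otimes\omega$. Moreover, $\omega$ is unique, and it is uniform modulo every $q$ prime to $6$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{pro:rigid}, any limit in Lemma~\ref{lem:compact} has the form $c\,dy\otimes\omega$. By \eqref{eq:flux}, the quantity $\sqrt h\,p(h)$ is, up to $o(1)$, the integral against $\nu_h$ of $\sum_mm^{-1}\mathbf 1_{[-\log m,0)}(y)$. Passing to the limit gives $\alpha c_0=c\alpha$. Hence $\nu_h$ converges to $c_0\,dy\otimes\omega$.

With $h=\log X$, the count in the theorem is
\[
\frac X{\sqrt h}\int_{y\le0,\ z\in k+q\Zh}e^y\,d\nu_h(y,z).
\]
By \eqref{eq:dyadic}, the range $y<-A$ contributes $O(e^{-A})+o(1)$ to the integral. So the integral tends to $c_0\,\omega(k+q\Zh)$.
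\end{proof}

\begin{corollary}\label{cor:seeds}
For all $s,s'\ge1$, the symmetric difference of $S_s$ and $S_{s'}$ has $o(X/\sqrt{\log X})$ elements up to $X$.
\end{corollary}

\begin{proof}
The group $\Gamma$ is dense in the positive reals. So we can choose $\gamma\in\Gamma$ and $x\in[s,s+1)$ with $\gamma x\in[s',s'+1)$ and $x,\gamma x\in\Z[1/3]\setminus\Z$. By Lemmas~\ref{lem:merge} and~\ref{lem:iid}, some integer $n$ lies in $S_s\cap S_{s'}$. Then $S_n\subseteq S_s\cap S_{s'}$, and all three sets satisfy \eqref{eq:main}.
\end{proof}

\subsection{Some harmonic analysis}

Write $\ee(t)=\exp(2\pi\sqrt{-1}\,t)$. The characters of $\Zh$ are the maps $z\mapsto\ee(rz)$ with $r\in\mathbb Q/\Z$. Their linear combinations are dense among the continuous functions.

We use two classical results, in the following forms \cite[Secs.~XI.9 and XIII.5]{Fel}.
\begin{itemize}
\item \emph{Choquet--Deny.} Let $F$ be a probability measure on $\R$ that is not carried by a discrete subgroup. Every bounded continuous function $f$ with $f=f*F$ is constant.
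\item \emph{Karamata.} If $u\ge0$ is monotone and $\int_0^\infty e^{-\theta h}u(h)\,dh\sim A\theta^{-1/2}$ as $\theta\to0$, with $A>0$, then $u(h)\sim A(\pi h)^{-1/2}$ as $h\to\infty$.
\end{itemize}
The next lemma is our source of independence between orbits. Vertical bars denote Lebesgue measure.

\begin{lemma}\label{lem:torus}
Let $i,j\ge1$ and $2^{-i}<\delta\le1/2$. Let $\mathcal B\subseteq(\R/\Z)^2$ be a disjoint union of rectangles whose sides all have length at least $\delta$. For every $N>0$ and every interval $J$ with $N|J|\ge1$,
\[
\bigl|\{\xi\in J:(2^iN\xi,\,3^jN\xi)\in\mathcal B\}\bigr|\ll|J|\,|\mathcal B| ,
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
After cutting, it is enough to treat one rectangle with sides between $\delta$ and $2\delta$. A multiple of a product of two translated Fej\'er kernels majorizes its indicator function. This majorant has mean $O(\delta^2)$, and its frequencies $(k,k')$ satisfy $|k|,|k'|\le1/\delta$.

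If $k2^i+k'3^j=0$, then $2^i$ divides $k'$, which forces $k'=k=0$. So on the line $(2^iy,3^jy)$, every nonconstant character of the majorant has mean zero over a period. Finally, $NJ$ is covered by at most $2N|J|$ periods.
\end{proof}

\subsection{Proof of Proposition~\ref{pro:rigid}}\label{sec:rigid}

\begin{proof}
{\bf The recurrence on Fourier coefficients.} Fix a continuous function $\varphi$ with compact support, and put
\[
f_r(h)=\int\varphi(y-h)\,\ee(rz)\,d\nu(y,z)\qquad(r\in\mathbb Q/\Z).
\]
These functions are bounded and continuous by $(P_1)$. Property $(P_2)$ reads
\begin{equation}\label{eq:rec}
f_r(h)=\sum_m\frac{\ee(rd_m)}m\,f_{mr}(h-\log m).
\end{equation}

{\bf The trivial character.} As $\log2/\log3$ is irrational, the Choquet--Deny theorem shows that $f_0$ is constant. This holds for every $\varphi$, so $\nu$ projects to a multiple $c\,dy$ of Lebesgue measure on $\R$. Let $\delta_r$ be the difference between the functions $f_r$ attached to $\nu$ and to $c\,dy\otimes\omega$. The $\delta_r$ satisfy \eqref{eq:rec}, and $\delta_0=0$.

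{\bf Contraction of the second iterate.} Fix $q$, and let $\Delta$ be the supremum of $|\delta_r(h)|$ over all $h$ and all $r$ with $qr=0$. Apply \eqref{eq:rec} twice. The pairs of multipliers $(2,3)$ and $(3,2)$ both lead to $\delta_{6r}(h-\log6)$, with coefficients $\ee(4r)/6$ and $\ee(2r)/6$. The other pairs have total weight $2/3$. Hence
\[
|\delta_r(h)|\le\Bigl(\frac23+\frac{|\cos2\pi r|}3\Bigr)\Delta ,
\]
and the factor is less than $1$ unless $2r=0$. For $r=1/2$, a single application of \eqref{eq:rec} gives $|\delta_r|\le\Delta/3$, because $2r=6r=0$. There are finitely many $r$, so $\Delta=0$.

{\bf Conclusion.} We have shown that $\nu=c\,dy\otimes\omega$. Applying this to $dy\otimes\omega'$, for another solution $\omega'$, proves uniqueness. If $q$ is prime to $6$, multiplication by $m$ permutes the nonzero $r$ with $qr=0$. The same contraction then applies to the Fourier coefficients of $\omega$ at these $r$, so they vanish.
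\end{proof}

\subsection{Proving that distant orbits are uncorrelated}

Let $\P$ be $\mu$ restricted to $I$ and normalized. We write $\P_J$ and $\E_J$ for conditioning on an interval $J$. The letter $c$ now denotes small positive constants.

\paragraph{Levels.} For $h\ge1$ and $\xi\in I$, let $M_h$ and $M_h'$ be the first terms that are at least $e^h$ in the sequences $(G^t(\xi)/\xi)_{t\ge0}$ and $(G^t(\xi^+)/\xi)_{t\ge0}$. Both lie in $\Gamma\cap[e^h,6e^h)$. Put
\[
Z_h=\psi(M_h)-\psi(M'_h),\qquad a_h=\psi(M_{h+1})-\psi(M_h),\qquad b_h=\psi(M'_{h+1})-\psi(M'_h).
\]
The increments $a_h$ and $b_h$ are bounded, so $|Z_h|\ll h$. By Lemma~\ref{lem:planar}, we have $Z_h\ge-O(1)$.

A \emph{cell} of level $h$ is a maximal interval on which the word of multipliers leading to $M_h$ is constant. It has length $1/M_h$. A \emph{co-cell} of level $h$ is a maximal interval on which both $\rho$ and the word leading to $M_h'$ are constant. It has length $1/M_h'$, except for $O(1)$ shorter co-cells, which are \emph{cut} by a discontinuity of $\rho$ or by an end of $I$. An interval $J$ thus meets $O(1+e^h|J|)$ cells and co-cells of level $h$.

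Let $h\le h'\le h+1$. By Lemma~\ref{lem:iid} and optional stopping, $\psi(M_{h'})-\psi(M_h)$ has Lebesgue integral zero on each cell of level $h$. The same holds for $M'$ on each uncut co-cell. So, for every interval $J\subseteq I$,
\begin{equation}\label{eq:meanzero}
\int_J\bigl(\psi(M_{h'})-\psi(M_h)\bigr)\,d\xi\ll e^{-h},\qquad \int_J\bigl(\psi(M'_{h'})-\psi(M'_h)\bigr)\,d\xi\ll e^{-h}.
\end{equation}
By the second mean value theorem, these bounds also hold with $d\mu$ in place of $d\xi$.

From now on, levels are integers. Let $C$ be a cell of level $h$. As $\xi$ ranges over $C$, the point $\xi^+$ stays in $O(1)$ of the intervals of Lemma~\ref{lem:iid} attached to the words leading to $M_h'$, and each has length $O(|C|)$. Azuma's inequality, applied to each orbit separately, gives
\begin{equation}\label{eq:azuma}
\P_C\bigl(|Z_{h+\ell}-Z_h|\ge u\bigr)\ll\exp(-cu^2/\ell)\qquad(\ell\ge1,\ u>0).
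\end{equation}

\paragraph{Regular cells.} Let $B\ge1$ be an integer. A cell $C$ of level $h>B$ is \emph{regular} if it lies inside one co-cell of level $h-B$. A cell of any level $h$ meets $O(1)$ co-cells of level $h$, so it contains $O(1)$ irregular cells of level $h+B$. We fix $B$ so large that these always have conditional probability at most $1/2$.

On a regular cell $C$ of level $h$, both $M_{h-B}$ and $M'_{h-B}$ are constant. We call $D(C)=Z_{h-B}$ the \emph{gap} of $C$, and we say that $C$ is \emph{merged} if $M_{h-B}=M'_{h-B}$. If $C$ is merged, then $\tau\le h+O(1)$ on $C$, and $Z_k=0$ on $C$ for all $k\ge h$. Otherwise $\tau\ge h-B$ on $C$.

\begin{lemma}\label{lem:var}
Let $C$ be a regular cell of level $h$ and gap $D$. Put $\ell=\lceil(1+|D|)^{3/2}\rceil$ and $v=20/\alpha$. Then
\[
\E_C(Z_{h+\ell}-Z_h)^2=v\ell+O\bigl(\ell\,(1+|D|)^{-1/6}\bigr).
\]
\end{lemma}

\begin{proof}
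We may assume that $D$ is large and positive. Since $D\ll h$, the density of $\mu$ on $C$ is constant up to a factor $1+O(e^{-cD})$. So we may let $\P$ and $\E$ refer, in this proof, to the uniform measure on $C$. Put
\[
L=\lceil\log^2D\rceil,\qquad K=\lceil\sqrt D\,\rceil .
\]
We have $Z_{h+\ell}-Z_h=\sum a_k-\sum b_k$, with sums over $h\le k<h+\ell$.

{\bf The two variances.} Let $\mathcal N$ be the number of steps from $M_h$ to $M_{h+\ell}$. Wald's identities and \eqref{eq:moments} give $\E(\sum a_k)^2=10\,\E\mathcal N$ and $\alpha\,\E\mathcal N=\ell+O(1)$. Hence
\[
\E\Bigl(\sum a_k\Bigr)^2=10\ell/\alpha+O(1).
\]
Apart from a proportion $O(e^{-L})$, the cell $C$ is a union of uncut co-cells of level $h+L$. The same computation applies on each of them. The first $L$ terms $b_k$ add up to $O(L)$, so
\[
\E\Bigl(\sum b_k\Bigr)^2=10\ell/\alpha+O(L\sqrt\ell\,).
\]
It remains to prove that $\sum_{k,k'}\E\,a_kb_{k'}\ll\ell D^{-1/6}$.

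{\bf Reduction to blocks.} The function $a_k$ is constant on cells of level $k+1$, and $b_k$ is constant on co-cells of level $k+1$. The interval $C$ meets $O(e^k|C|)$ of these. Applying \eqref{eq:meanzero} on each of them, we get
\[
|\E\,a_kb_{k'}|\ll e^{-|k-k'|}.
\]
Cut the range $[h+\lceil D^{5/4}\rceil,\,h+\ell)$ into blocks $[t,t+K)$ and a remainder shorter than $K$. For each block, put
\[
Q=\sum_{\substack{t\le k,k'<t+K\\ |k-k'|\le L}}a_kb_{k'} .
\]
The pairs $(k,k')$ that appear in no $Q$ contribute $O(D^{5/4}+\ell/K+\ell e^{-L})$, which is acceptable. It is now enough to show that $\E|Q|\ll K^{2/3}$ for each block.

{\bf Lifting to the torus.} Fix possible values $M$ and $M'$ of $M_t$ and $M'_t$. Where these values are taken, we have $Q=Q_{M,M'}(\{M\xi\},\{M'\xi\})$. Here $Q_{M,M'}(u,u')$ is given by the same formula as $Q$, with the first path continued from $M$ by the itinerary of $u$, and the second continued from $M'$ by the itinerary of $u'$. This function on $(\R/\Z)^2$ is constant on the rectangles of a partition whose sides exceed $\delta=e^{-K}/6$.

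For fixed $u'$ and uniform $u$, it is a sum of $K$ martingale differences of size $O(L)$. By Azuma's inequality, the set $\mathcal B_{M,M'}$ on which $|Q_{M,M'}|>K^{2/3}$ has area
\[
|\mathcal B_{M,M'}|\le2\exp(-cK^{1/3}/L^2)\ll D^{-100}.
\]

{\bf Conclusion.} By \eqref{eq:azuma}, we have $D/2\le Z_t\le2D$ outside an event of probability $O(e^{-c\sqrt D})$. For such values, $M/M'=2^i3^{-j}$ with $i\asymp j\asymp D$, because $M/M'\in(\frac16,6)$ and $3i+4j=Z_t$. Put $N=M/2^i=M'/3^j$. Then $2^{-i}<\delta$. Since $t-h\ge D^{5/4}$, we also have $N|C|\ge e^{t-h}2^{-i}/6\ge1$.

Lemma~\ref{lem:torus} now shows that $(M\xi,M'\xi)\in\mathcal B_{M,M'}$ with probability $O(D^{-100})$. There are $O(\ell^4)$ possible pairs $(M,M')$ on $C$. A union bound gives $\P(|Q|>K^{2/3})\ll D^{-90}$. As $|Q|\ll KL$ everywhere, we obtain $\E|Q|\ll K^{2/3}$.
\end{proof}

\subsection{Proof of Proposition~\ref{pro:tail}}\label{sec:tail}

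\begin{proof}
{\bf A sequence of regular cells.} Let $H_0$ be the first of the levels $1+B,1+2B,\ldots$ at which the cell of $\xi$ is regular, and let $C_0$ be that cell. Suppose that $C_n$ is defined, with level $H_n$ and gap $D_n$. If $C_n$ is merged, the sequence stays constant from then on. Otherwise, put
\[
\ell_n=\lceil(1+|D_n|)^{3/2}\rceil,\qquad \varepsilon_n=(1+|D_n|)^{-1/6}.
\]
Let $H_{n+1}$ be the first of the levels $H_n+\ell_n+B,\ H_n+\ell_n+2B,\ldots$ at which the cell of $\xi$ is regular, and let $C_{n+1}$ be that cell. Write $H_{n+1}=H_n+\ell_n+Y_n$. By the choice of $B$, the variable $H_0$ has an exponential tail. So does $Y_n$ given $C_n$, uniformly in $C_n$.

{\bf A martingale.} For a regular cell $C$, the bounds \eqref{eq:meanzero} show that
\[
W(C)=\lim_{H\to\infty}\E_CZ_H
\]
exists and equals $D(C)+O(1)$. It vanishes if $C$ is merged. The same bounds show that $|\E_CZ_H|$ is at most a constant times the level of $C$, for all $H$. By dominated convergence, $W_n=W(C_n)$ is a martingale, and $\E W_0=\lim_H\E Z_H$. This martingale is bounded below.

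To compute the limit, note that $M'_H(\xi)=\rho\,M_{H-\log\rho}(\xi^+)$ and $|\log\rho|<1$. By \eqref{eq:meanzero}, replacing the level $H-\log\rho$ by $H$ changes $\E Z_H$ by $O(e^{-H})$. Since $\xi\mapsto\xi^+$ preserves $\P$, only the term $-\psi(\rho)$ survives in the mean. So \eqref{eq:kac} gives
\begin{equation}\label{eq:W0}
\E W_0=6\alpha/\mu(I).
\end{equation}

Suppose that $C_n$ is not merged. The increment $\Delta_n=W_{n+1}-W_n$ equals $Z_{H_n+\ell_n}-Z_{H_n}+O(1+Y_n)$. Hence Lemma~\ref{lem:var} gives
\begin{equation}\label{eq:incr}
\E(\Delta_n\mid C_n)=0,\qquad \E(\Delta_n^2\mid C_n)=v\ell_n+O(\varepsilon_n\ell_n).
\end{equation}
If $C_{n+1}$ is merged, then $\Delta_n=-D_n+O(1)$. Chebyshev's inequality therefore gives
\begin{equation}\label{eq:pmerge}
\P(C_{n+1}\text{ is merged}\mid C_n)\ll\varepsilon_n^3 .
\end{equation}

{\bf Small gaps.} Fix $R\ge1$. Call $n$ \emph{close} if $C_n$ is not merged and $D_n<R$. We claim that the expected number of close indices is $O_R(1)$.

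Let $n$ be close and put $h=H_n$. As $\xi$ ranges over $C_n$, the point $M_h\xi$ ranges over a unit interval. The point $\gamma M_h\xi$, with $\gamma=M'_{h-B}/M_h$, lies on the orbit of $\xi^+$. Both $\log\gamma$ and $\psi(\gamma)$ are bounded in terms of $R$, so $\gamma$ belongs to a finite set depending only on $R$.

For some $k=k(R)$, the left half of the unit interval thus contains a point $x$ with $x,\gamma x\in3^{-k}\Z\setminus\Z$. Indeed, one can take $x=2^{a}u/3^{b}$ with $3\nmid u$, where $a$ and then $b$ are chosen large in terms of $R$. By Lemma~\ref{lem:merge}, there are $T_R$ and $\eta_R>0$ such that $C_{n+T_R}$ is merged with conditional probability at least $\eta_R$.

Let $n^*$ be the first index at which the cell is merged. We have shown that
\[
\P(n\text{ is close})\le\eta_R^{-1}\,\P(n<n^*\le n+T_R).
\]
Summing over $n$ proves the claim.

{\bf An approximate exponential martingale.} Let $\lambda>0$ be small, and put
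\[
\theta=v\lambda^2/2,\qquad U_n=\exp(-\lambda W_n-\theta H_n).
\]
Note that $U_n\ll e^{-\theta H_n}$. Let $\sigma$ be the first $n$ such that $C_n$ is merged or $D_n>\lambda^{-7/6}$. If there is none, put $\sigma=H_\sigma=\infty$ and $U_\sigma=0$. Let $\mathcal E$ be the event that $\sigma<\infty$ and $D_\sigma>\lambda^{-7/6}$. The maximal inequality for martingales bounded below gives $\P(\mathcal E)\ll\lambda^{7/6}$. Outside $\mathcal E$, we have $U_\sigma=e^{-\theta H_\sigma}$.

For $n<\sigma$, we have $\lambda\sqrt{\ell_n}\ll\lambda^{1/8}$. By \eqref{eq:azuma}, the variables $|\Delta_n|/\sqrt{\ell_n}$ and $Y_n$ have uniformly exponential tails given $C_n$. Expanding the exponential to second order and using \eqref{eq:incr}, we find
\begin{align*}
\E\Bigl(\frac{U_{n+1}}{U_n}\Bigm| C_n\Bigr)
&=1+\frac{\lambda^2}2\,\E(\Delta_n^2\mid C_n)-\theta\ell_n+O\bigl(\theta+\lambda^3\ell_n^{3/2}\bigr)\\
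&=1+O\bigl(\theta\ell_n(\varepsilon_n+\lambda^{1/8})\bigr).
\end{align*}
Define
\[
\Lambda=\E\bigl(1-e^{-\theta H_\sigma}\bigr),\qquad
\Sigma=\E\sum_{n<\sigma}\theta\ell_n\,e^{-\theta H_n}\,(\varepsilon_n+\lambda^{1/8}).
\]
Summing over $n$ gives $\E U_\sigma=\E U_0+O(\Sigma)$. Also $\E U_0=1-\lambda\,\E W_0+O(\lambda^2)$, because $|W_0|\ll H_0$. Hence
\begin{equation}\label{eq:Lambda}
\Lambda=\lambda\,\E W_0+O(\Sigma+\lambda^{7/6}).
\end{equation}

For $n<\sigma$, we have $\theta\ell_n\ll1$, so $\theta\ell_ne^{-\theta H_n}\ll e^{-\theta H_n}-e^{-\theta H_{n+1}}$. We sum this telescoping bound over the indices that are not close, and use the claim for the others. For every $R$, this gives
\[
\Sigma\le O\bigl((R^{-1/6}+\lambda^{1/8})\Lambda\bigr)+O_R(\lambda^2),
\]
where the first implied constant does not depend on $R$. With one large value of $R$, \eqref{eq:Lambda} yields $\Lambda\ll\lambda$. Since $R$ is arbitrary, we then get $\Sigma=o(\lambda)$, and so $\Lambda\sim\lambda\,\E W_0$ as $\lambda\to0$.

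{\bf Back to $\tau$.} We compare $e^{-\theta\tau}$ with $e^{-\theta H_\sigma}$ outside $\mathcal E$. If $\sigma=\infty$, both vanish. If $\sigma=0$, they differ by $O(\theta H_0)$. If $\sigma=n+1$, then $C_{n+1}$ is merged and $C_n$ is not, so $H_n-O(1)\le\tau\le H_{n+1}+O(1)$. The difference is then $O(\theta(\ell_n+Y_n)e^{-\theta H_n})$. By \eqref{eq:pmerge} and the Cauchy--Schwarz inequality, these last cases contribute $O(\Sigma)$ to the mean. Therefore
\[
\theta\int_0^\infty e^{-\theta h}\,\P(\tau\ge h)\,dh=1-\E\,e^{-\theta\tau}=\Lambda+o(\lambda)\sim\E W_0\,\sqrt{2\theta/v}.
\]
Karamata's theorem gives $\P(\tau\ge h)\sim\E W_0\sqrt{2/(\pi vh)}$. With \eqref{eq:W0} and $v=20/\alpha$, this is
\[
p(h)\sim6\alpha\sqrt{\frac{\alpha}{10\pi h}} .
\]
Finally, $36\alpha/(10\pi)=3\log(432)/(5\pi)=c_0^2$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

Theorem~\ref{thm:main} shows that a critical family can generate a set of density zero even when its semigroup is free. Here the loss is a factor of order $\sqrt{\log X}$, and it comes from collisions between compositions with different multipliers. The constant does not depend on the seed, because a larger seed gives proportionally fewer and more widely spaced paths. This balance is the identity \eqref{eq:kac}.

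We leave three questions open.
\begin{enumerate}
\item What is the second term in \eqref{eq:main}, and how does it depend on $s$? Our compactness and Tauberian steps give no error term.
\item Which free critical families generate sets of positive density? Those whose images partition $\Z$ do \cite{ST}. In our example, Lemma~\ref{lem:merge} is the step that excludes such behaviour.
\item What is the order of growth when the multipliers generate a group of rank at least three? The paths are then no longer planar, and Proposition~\ref{pro:flux} has no direct analogue.
\end{enumerate}

\end{document}
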